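\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{openproblem}{Open Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\def\des{\mathsf{des}}\def\ides{\mathsf{ides}}\def\asc{\mathsf{asc}}
\def\iasc{\mathsf{iasc}}\def\fish{\mathsf{fish}}\def\lmax{\mathsf{lmax}}
\def\lmin{\mathsf{lmin}}\def\rmax{\mathsf{rmax}}\def\rmin{\mathsf{rmin}}
\def\rep{\mathsf{rep}}\def\zero{\mathsf{zero}}\def\mx{\mathsf{max}}
\def\Sym{\mathfrak{S}}\def\sP{\mathsf{P}}\def\sQ{\mathsf{Q}}
\def\pk{{\wedge}}\def\va{{\vee}}\def\da{{\nearrow}}\def\dd{{\searrow}}
\def\up{{\uparrow}}\def\dn{{\downarrow}}
\allowdisplaybreaks

\begin{document}

\title[Permutations counted by nearest neighbours]{Permutations counted by nearest
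neighbours: elliptic hypergeometric series and Euler--Stirling statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An entry of a permutation is a peak, a valley, a double ascent or a double descent,
and it has one of these four types again in the inverse permutation. This gives sixteen
statistics. The two-sided Eulerian numbers and the Fishburn numbers come from special
choices of their weights. We treat arbitrary weights, and prove
\begin{itemize}
\item an explicit formula for the joint generating function of all sixteen statistics,
which turns out to be a very-well-poised elliptic hypergeometric series;
\item a formula for the growth constant as a double integral of a rational function,
of which Zagier's constant $6/\pi^2$ for the Fishburn numbers is one value;
\item a continued fraction solution for the joint distribution of five Euler--Stirling
statistics and the number of Fishburn patterns over all permutations.
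\end{itemize}
The last result shows that the Euler--Stirling symmetries found by Jin and Schlosser on
ascent sequences persist for every fixed number of Fishburn patterns. It also gives a
generating function of ascent sequences in which their quintuple symmetry is visible
term by term.
\end{abstract}

\maketitle

\section{Introduction and main results}

Bousquet-M\'elou, Claesson, Dukes and Kitaev \cite{bcdk} showed that ascent sequences,
$({\bf2+2})$-free posets and Stoimenow's chord diagrams are all in bijection with the
permutations that avoid the \emph{Fishburn pattern}. An occurrence of this pattern in
$\pi=\pi_1\cdots\pi_n\in\Sym_n$ is an entry $\pi_i>1$ such that $\pi_i<\pi_{i+1}$ and
$\pi_i-1$ stands to the right of $\pi_i$. Zagier \cite{zag} had proved that these
objects have the generating function $\sum_{m}\prod_{i=1}^m(1-(1-t)^i)$ and that their
number is $n!\,(6/\pi^2)^n$ up to a factor of order $\sqrt n$.

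Later work revealed a close parallel between this family and the set of all
permutations. Fu, Jin, Lin, Yan and Zhou \cite{fjlyz}, Jin and Schlosser \cite{js}, and
Jin \cite{jin} found matching symmetries of descents, inverse descents and records in
the two settings. In both, the generating functions are basic hypergeometric series
expanded around $q=1$. The two settings were, however, treated separately, and no
general model accounted for the appearance of such series.

This paper gives such a model and solves it. Descents compare an entry with a neighbour
in position, and inverse descents compare it with a neighbour in value. The Fishburn
pattern makes both comparisons at the same entry. We therefore record how each entry
compares with all four of its neighbours.

\begin{definition}[Types]
Let $\pi\in\Sym_n$ and put $\pi_0=\pi_{n+1}=0$. The \emph{position type} $X_i$ of
$\pi_i$ is $\pk$, $\da$, $\dd$ or $\va$ according as $\pi_{i-1}\pi_i\pi_{i+1}$ is a
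peak, a double ascent, a double descent or a valley. Its \emph{value type} $Y_i$ is the
position type of the entry $i$ of $\pi^{-1}$. Thus $Y_i$ is $\pk$, $\da$, $\dd$ or
$\va$ according as the set of numbers $\pi_i\pm1$ among $\pi_{i+1},\dots,\pi_n$ is
$\emptyset$, $\{\pi_i+1\}$, $\{\pi_i-1\}$ or $\{\pi_i-1,\pi_i+1\}$. Given sixteen
weights $w_{XY}$, let
\[
Z_n:=\sum_{\pi\in\Sym_n}\prod_{i=1}^n w_{X_iY_i},\qquad Z(t):=\sum_{n\ge1}Z_nt^n .
\]
\end{definition}

For example, $3142$ has weight $w_{\pk\va}w_{\va\da}w_{\pk\pk}w_{\dd\pk}$. The Fishburn
patterns are exactly the entries with $X_i\in\{\da,\va\}$ and $Y_i\in\{\dd,\va\}$.

Several special cases are known. Weights that depend only on $X$ were treated by Carlitz
and Scoville \cite{cs}. Weights of rank one, $w_{XY}=w_Xw'_Y$, include the two-sided
Eulerian numbers of Carlitz, Roselle and Scoville \cite{crs}. Up to boundary
conventions, they were treated in general by Gessel and Zhuang \cite{gz}. The Fishburn
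pattern needs rank two. Its distribution was found by Eriksen and Sj\"ostrand \cite{es},
and its avoiders were counted by descents and inverse descents in \cite{fjlyz}.

Our first main result covers all weights. Put
\begin{gather*}
W_X(\alpha,\beta):=w_{X\pk}+w_{X\da}\,\alpha+w_{X\dd}\,\beta+w_{X\va}\,\alpha\beta,\\
K(\alpha,\beta):=(\alpha-\beta-tW_\da)(\alpha-\beta+tW_\dd)+t^2W_\pk W_\va,\qquad
R(\alpha,\beta):=\frac{tW_\da-\alpha+\beta}{tW_\pk}.
\end{gather*}
Assume that $w_{\pk\pk}w_{\va\pk}\ne0$ and that the roots $\varrho_\pm$ of
$w_{\pk\pk}\varrho^2-(w_{\da\pk}+w_{\dd\pk})\varrho+w_{\va\pk}$ satisfy
$|\varrho_-|<|\varrho_+|$. This holds on a dense open set of complex weights, which
suffices to determine the polynomials $Z_n$. Let
$\varepsilon_\pm:=w_{\da\pk}-w_{\pk\pk}\varrho_\pm$.

\begin{theorem}\label{T:ell}
There are unique series $\alpha_n,\beta_n\in t\,\mathbb C[[t]]$ with $\alpha_0=0$ and
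\[
K(\alpha_n,\beta_n)=K(\alpha_{n+1},\beta_n)=0,\quad
\alpha_n-\beta_n=\varepsilon_+t+O(t^2),\quad
\alpha_{n+1}-\beta_n=\varepsilon_-t+O(t^2).
\]
We have
\begin{equation}\label{E:main}
Z(t)=\sum_{n\ge0}T_n,\qquad
T_n:=\frac{\alpha_{n+1}-\alpha_n}{R(\alpha_n,\beta_n)}
\prod_{i=0}^{n-1}\frac{R(\alpha_{i+1},\beta_i)}{R(\alpha_i,\beta_i)},
\end{equation}
where the sum converges absolutely in each coefficient of $t$.

For generic weights and small $t\ne0$ the curve $K=0$ is smooth of genus one. If
$\vartheta$ is its odd theta function, then
\begin{equation}\label{E:V}
\frac{T_n}{T_0}=\frac{\vartheta(\lambda+2n\eta)}{\vartheta(\lambda)}
\prod_{j=1}^6\prod_{i=0}^{n-1}
\frac{\vartheta(\lambda_j+i\eta)}{\vartheta(\lambda+\eta-\lambda_j+i\eta)},
\qquad \lambda_1+\dots+\lambda_6=3\lambda+\eta,
\end{equation}
with parameters $\eta,\lambda,\lambda_j$ that depend on $t$ and the weights, but not
on $n$.
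\end{theorem}

\begin{remark}
The right side of \eqref{E:V} is the general term of a balanced, very-well-poised
${}_{12}V_{11}$ series in which one numerator parameter equals the base
\cite[Ch.~11]{gr}. Such series are known to count lattice paths when the steps are
given theta function weights \cite{sch}. Here the weights are constants, and the
elliptic curve comes from the permutations themselves. The basic hypergeometric series
of the Fishburn family arise when the curve is reducible; see Example~\ref{X:q}.
\end{remark}

Our second main result determines the growth of $Z_n$. Let $e(\pk)=0$,
$e(\da)=e(\dd)=1$, $e(\va)=2$, and
\[
P(x,y):=\sum_{X,Y}w_{XY}\,x^{e(X)}y^{e(Y)}.
\]

\begin{theorem}\label{T:growth}
Let the weights be non-negative. Assume that $w_{\pk Y}>0$ and $w_{X\pk}>0$ for all
$X,Y$, and that $w_{XY}>0$ for some pair with $e(X)+e(Y)\ge3$. Then
\[
\lim_{n\to\infty}\Bigl(\frac{Z_n}{n!}\Bigr)^{1/n}=\frac1C,\qquad\text{where}\quad
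C:=\int_0^\infty\!\!\int_0^\infty\frac{dx\,dy}{P(x,y)}.
\]
\end{theorem}

For permutations avoiding the Fishburn pattern, $P=(1+x)(1+y)(1+x+y)$ and $C=\pi^2/6$.
This recovers Zagier's growth constant without modular forms; Hwang and Jin \cite{hj}
gave a different such derivation by the saddle-point method. For permutations with no
entry of type $(\va,\va)$ we get $P=(1+x+y)(1+x+y+2xy)$ and
$C=\int_1^\infty\frac{\log s}{s^2-1}\,ds=\pi^2/8$, so their number is
$n!\,(8/\pi^2+o(1))^n$.

\begin{remark}
By the G\"artner--Ellis theorem \cite{dz}, the sixteen type frequencies satisfy a large
deviation principle under any weights as in Theorem~\ref{T:growth}. The limiting
cumulant generating function is $\theta\mapsto\log C(w)-\log C((w_{XY}e^{\theta_{XY}}))$.
\end{remark}

Our third main result adds records to the model of the Fishburn pattern. Let
$\asc,\des,\iasc,\ides$ count the ascents and descents of $\pi$ and of $\pi^{-1}$. Let
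$\lmin,\lmax,\rmax$ count left-to-right minima, left-to-right maxima and right-to-left
maxima, and let $\fish$ count Fishburn patterns.

\begin{definition}
Append $\pi_{n+1}=0$ to $\pi\in\Sym_n$. Call $\pi_i$ \emph{open} if $\pi_i-1$ stands to
its right, and \emph{closed} otherwise; in particular, $1$ is open. If
$\pi_i>\pi_{i+1}$, give $\pi_i$ the weight $a$ when it is open and $b$ when it is
closed. If $\pi_i<\pi_{i+1}$, give it $c$ when it is open and $d$ when it is closed.
Let $\mathrm{wt}(\pi)$ be the product of these $n$ weights, and
\[
H:=\sum_{n\ge1}\sum_{\pi\in\Sym_n}\mathrm{wt}(\pi)\,
y^{\lmin(\pi)}v^{\rmax(\pi)}z^{\lmax(\pi)}.
\]
\end{definition}

We write
\[
\delta:=a+d-b-c,\quad q:=1-\delta,\quad\Delta:=ad-bc,\quad
[m]:=1+q+\dots+q^{m-1},\quad s:=y+v-\delta yv .
\]
For $x\in\{y,v,z,s\}$ put $x_m:=[m]+xq^m$, so that $1-\delta x_m=(1-\delta x)q^m$.

\begin{theorem}\label{T:rec}
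Let $B_m:=1-as_m-d[m+1]+\Delta(y_{m+1}v_{m+1}+[m+1]s_m)$, and let $\rho_0,\rho_1,\dots$
be the unique power series in $a,b,c,d$ such that
\begin{align}
\rho_0&=1+yv(a-\Delta)(\rho_0+\rho_1),\label{E:r0}\\
B_m\rho_{m+1}&=(d-\Delta s_m)\rho_m+y_{m+1}v_{m+1}(a-\Delta[m+2])\rho_{m+2}
\qquad(m\ge0).\label{E:rm}
\end{align}
Then
\begin{equation}\label{E:H}
H=yvz(a-z\Delta)\sum_{m\ge0}\rho_m\prod_{i=0}^{m-1}(z-[i]).
\end{equation}
In particular, with $\Lambda_m:=y_mv_m(a-\Delta[m+1])(d-\Delta s_m)$,
\[
1+H\big|_{z=1}=\rho_0=
\cfrac1{1-yv(a-\Delta)-\cfrac{\Lambda_0}{B_0-\cfrac{\Lambda_1}{B_1-\cdots}}}\;.
\]
Moreover $H|_{v=1}=yz(a-z\Delta)S$, where $s'_i:=[i]+(y+z-\delta yz)q^i$ and
\begin{equation}\label{E:S}
S:=\sum_{m\ge0}\frac{q^m\prod_{i=0}^{m-1}s'_i\,(cq^i+\Delta[i])}
{\prod_{i=0}^{m}(1-(a-c)y_i)(1-(d-c)z_i)}.
\end{equation}
\end{theorem}

The case $\Delta=0$ gives the joint distribution of $(\des,\ides,\lmin,\lmax,\rmax)$
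on permutations. Jin \cite{jin} had determined it for two of the quadruples and left
the quintuple open. For $a=b=c=d$ and $z=1$ we recover the distribution of records and
anti-records studied by Dumont and Kreweras \cite{dk}.

The recurrence is symmetric in $y$ and $v$, and \eqref{E:S} is invariant under
$(a,y)\leftrightarrow(d,z)$. This has the following consequence.

\begin{corollary}\label{C:sym}
The following tuples are equidistributed on $\Sym_n$:
\begin{align*}
(\fish,\des,\iasc,\lmax,\lmin,\rmax)&\sim(\fish,\des,\iasc,\lmax,\rmax,\lmin),\\
(\fish,\des,\iasc,\lmax,\lmin)&\sim(\fish,\iasc,\des,\lmin,\lmax).
\end{align*}
\end{corollary}

An \emph{ascent sequence} is an integer sequence with $x_1=0$ and
$0\le x_i\le\asc(x_1,\dots,x_{i-1})+1$. Its statistics $\rep$, $\zero$, $\mx$ and
$\rmin$ count repeated entries, zeros, entries with $x_i=i-1$, and strict right-to-left
minima. By \cite[Theorem~12]{fjlyz}, a bijection from permutations with $\fish=0$ to
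ascent sequences carries $(\des,\iasc,\lmax,\lmin,\rmax)$ to
$(\asc,\rep,\zero,\mx,\rmin)$. So the case $\fish=0$ of Corollary~\ref{C:sym} consists
of the quintuple symmetry and the quadruple bi-symmetry proved in \cite{js}. The code
of Baril and Vajnovszki \cite{bv} carries the same quintuple from all permutations to
inversion sequences. Summing over $\fish$ therefore gives the analogue conjectured in
\cite{js}.

Jin and Schlosser also asked for a simpler form of the generating function $G$ of
ascent sequences, with $t,u,x,z,y,v$ marking the length and
$\asc,\rep,\zero,\mx,\rmin$, and for an algebraic proof of its symmetry in $y$ and $v$
\cite[Open Problem~1]{js}.

\begin{corollary}\label{C:asc}
Put $a=tu$, $d=tx$ and $\delta=t(x+u-xu)$. Then
\begin{gather*}
G=tyvz\Biggl(\frac{1+yvad\,\eta_0}{1-yva}
+d\sum_{k\ge0}\eta_k\prod_{i=0}^k(z-[i])\Biggr),\\
\text{where}\quad
\eta_k:=\sum_{j\ge k}\frac{a^{j-k}d^{\,j}\prod_{i=k+1}^jy_iv_i}
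{\prod_{i=k}^j(1-as_i)\prod_{i=1}^{j+1}(1-d[i])}.
\end{gather*}
\end{corollary}

Every term is symmetric in $y$ and $v$, and at $z=1$ the formula collapses to
$tyv(1+d\eta_0)/(1-yva)$. The problem in \cite{js} also asks for a direct
specialization at $v=1$. Our single sum for that case comes from \eqref{E:S} and not
term by term from Corollary~\ref{C:asc}.

All proofs start from the decomposition in Section~\ref{S:slots}.
Theorems~\ref{T:ell}, \ref{T:growth} and \ref{T:rec} are proved in
Sections~\ref{S:ell}, \ref{S:growth} and \ref{S:rec}, and the two corollaries in
Section~\ref{S:sym}. Section~\ref{S:final} lists some open problems.

\section{A decomposition of permutations by slots}\label{S:slots}

Read $\pi\in\Sym_n$ from left to right. At each moment the unread values form maximal
intervals, which we call \emph{slots}. The next entry lies in one of the slots. It
leaves a slot immediately above itself exactly when its value type is $\da$ or $\va$,
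and one immediately below exactly when its value type is $\dd$ or $\va$. So an entry of
value type $Y$ changes the number of slots by $e(Y)-1$.

The permutation is determined by the successive choices of a slot and a value type.
Every sequence of choices that starts with one slot and ends with none occurs. This is
the Fran\c con--Viennot encoding \cite{fv} of $\pi^{-1}$; slots also underlie the code
in \cite{bv}. The encoding displays the position types as well, because
$\pi_i<\pi_{i+1}$ holds exactly when the slot chosen for $\pi_{i+1}$ lies above $\pi_i$.

Let $F_\up(\alpha,\beta)$ and $F_\dn(\alpha,\beta)$ be the generating functions of
initial sequences of choices, where the next step is declared to be an ascent or a
descent, respectively. Each entry has weight $tw_{XY}$. The variables $\alpha$ and
$\beta$ mark the slots above and below the last entry. The empty sequence contributes
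$\alpha$ to $F_\up$. Both series lie in $\mathbb C[\alpha,\beta][[t]]$, and
$Z(t)=F_\dn(0,0)$. Put $f_\up(\beta):=F_\up(\beta,\beta)$ and
$f_\dn(\alpha):=F_\dn(\alpha,\alpha)$.

\begin{lemma}\label{L:eq}
There are series $U,D\in\mathbb C[\alpha,\beta][[t]]$ such that
\begin{equation}\label{E:fe}
\begin{pmatrix}\alpha-\beta-tW_\da&-tW_\va\\ tW_\pk&\alpha-\beta+tW_\dd\end{pmatrix}
\begin{pmatrix}U\\ D\end{pmatrix}
=\begin{pmatrix}\alpha-f_\up(\beta)\\ f_\dn(\alpha)\end{pmatrix}.
\end{equation}
\end{lemma}

\begin{proof}
Choose the next slot in the declared direction, and let $\alpha$ and $\beta$ mark the
other slots above and below it. For an ascent this replaces $\alpha^i\beta^j$ by
$\beta^j(\alpha^i-\beta^i)/(\alpha-\beta)$. For a descent it replaces it by
$\alpha^i(\alpha^j-\beta^j)/(\alpha-\beta)$. The resulting series are
\[
U=\frac{F_\up-f_\up(\beta)}{\alpha-\beta},\qquad
D=\frac{f_\dn(\alpha)-F_\dn}{\alpha-\beta}.
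\]
Now choose the value type of the new entry and declare the next direction. This gives
\[
F_\up=\alpha+t(W_\da U+W_\va D),\qquad F_\dn=t(W_\pk U+W_\dd D).
\]
Eliminating $F_\up$ and $F_\dn$ yields \eqref{E:fe}.
\end{proof}

\section{An elliptic hypergeometric series}\label{S:ell}

The determinant of the matrix in \eqref{E:fe} is $K$. We alternate the two involutions
of the curve $K=0$, as is done for walks in the quarter plane \cite{fim}.

\begin{proof}[Proof of Theorem~\ref{T:ell}]
We have
\[
t^{-2}K(tA,tB)\equiv(A-B-\varepsilon_+)(A-B-\varepsilon_-)\pmod t,
\]
with $\varepsilon_+\ne\varepsilon_-$. By Hensel's lemma, each of the two branches can
be solved uniquely for $B$ in $\mathbb C[A][[t]]$ and for $A$ in $\mathbb C[B][[t]]$.
This defines $\alpha_n$ and $\beta_n$. It also shows that $A_n:=\alpha_n/t$ satisfies
\begin{equation}\label{E:A}
A_{n+1}=A_n+\varepsilon_--\varepsilon_++\sum_{k\ge1}t^kp_k(A_n)
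\end{equation}
for some polynomials $p_k$ that do not depend on $n$. The series
$R_n:=R(\alpha_n,\beta_n)$ and $R'_n:=R(\alpha_{n+1},\beta_n)$ have the constant terms
$\varrho_+$ and $\varrho_-$.

Where $K=0$, the row vector $(1,R)$ annihilates the matrix in \eqref{E:fe}, so that
$f_\up(\beta)=\alpha+Rf_\dn(\alpha)$. We use this at the two points with
$\beta=\beta_n$:
\[
\alpha_n+R_nf_\dn(\alpha_n)=\alpha_{n+1}+R'_nf_\dn(\alpha_{n+1}).
\]
Since $Z(t)=f_\dn(\alpha_0)$, iteration gives
\[
Z(t)=\sum_{n<N}T_n+f_\dn(\alpha_N)\prod_{i<N}\frac{R'_i}{R_i}.
\]
By \eqref{E:A} and induction on $k$, the coefficient of $t^k$ in $A_n$ is a polynomial
in $n$. The same then holds for $f_\dn(\alpha_n)$, $R_n^{-1}$, $R_n'$, and
$(\varrho_+/\varrho_-)^n\prod_{i<n}R_i'/R_i$. So each coefficient of $T_n$, and of the
remainder after $n$ terms, is $(\varrho_-/\varrho_+)^n$ times a polynomial in $n$. This
proves \eqref{E:main}.

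The series $\alpha_n,\beta_n$ are algebraic, so each $T_n$ is analytic at $t=0$, and
\eqref{E:V} refers to its values there. For generic weights, the matrix in \eqref{E:fe}
is a generic matrix of forms of bidegree $(1,1)$. Hence $K=0$ is a smooth curve of
bidegree $(2,2)$ in $\mathbb P^1\times\mathbb P^1$, that is, a complex torus. The
functions $\alpha$ and $\beta$ have degree two on it. So does $R$, since its fibres
are intersections of two curves of bidegree $(1,1)$.

Choose a coordinate $\zeta$ on the torus in which the involutions fixing $\beta$ and
$\alpha$ are $\zeta\mapsto-\zeta$ and $\zeta\mapsto\eta-\zeta$. Then
$(\alpha_n,\beta_n)$ is the point $\zeta_n=\zeta_0+n\eta$, and $(\alpha_{n+1},\beta_n)$
is $-\zeta_n$. Let $g$ and $\eta-g$ be the poles of $\alpha$. The odd function
$\alpha(-\zeta)-\alpha(\zeta)$ vanishes at the four half-periods. Thus, up to constant
factors,
\begin{gather*}
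\alpha(-\zeta)-\alpha(\zeta)\doteq\frac{\vartheta(2\zeta)}
{\vartheta(\zeta-g)\vartheta(\zeta+g)\vartheta(\zeta-\eta+g)\vartheta(\zeta+\eta-g)},\\
R(\zeta)\doteq\frac{\vartheta(\zeta-r_1)\vartheta(\zeta-r_2)}
{\vartheta(\zeta-r_3)\vartheta(\zeta-r_4)},\qquad r_1+r_2=r_3+r_4 .
\end{gather*}
Substituting into \eqref{E:main} gives
\[
\frac{T_{n+1}}{T_n}=\frac{\vartheta(2\zeta_{n+1})}{\vartheta(2\zeta_n)}
\prod_{j=1}^6\frac{\vartheta(\zeta_n+c_j)}{\vartheta(\zeta_n+\eta-c_j)},
\qquad(c_j)=(-g,\,g-\eta,\,r_1,\,r_2,\,\eta-r_3,\,\eta-r_4).
\]
As $\sum_jc_j=\eta$, we obtain \eqref{E:V} with $\lambda=2\zeta_0$ and
$\lambda_j=\zeta_0+c_j$.
\end{proof}

\begin{example}\label{X:q}
Let $W_\pk=W_\dd=(1+\alpha)(b+a\beta)$ and $W_\da=W_\va=(1+\alpha)(d+c\beta)$, with
$0<|d|<|b|$. Then $\alpha-\beta$ divides $K$, and $\beta_n=\alpha_{n+1}$. The other
factor of $K$ gives
\[
\frac1{1+\alpha_n}=\frac{1+t(a+d-b-c)}{1+\alpha_{n+1}}-t(a-c),
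\]
and \eqref{E:main} becomes the basic hypergeometric series
\[
Z(t)=\sum_{n\ge0}(\alpha_{n+1}-\alpha_n)\prod_{i=1}^n\frac{d+c\alpha_i}{b+a\alpha_i}.
\]
Its base $1+t(a+d-b-c)$ tends to $1$ as $t\to0$. The case $ad=bc$ counts all
permutations by descents and inverse descents. The case $c=0$ does the same for the
Fishburn family.
\end{example}

\section{The growth constant}\label{S:growth}

Throughout this section the weights are as in Theorem~\ref{T:growth}. Put
\[
h(p):=\int_0^\infty\frac{e^p\,dx}{P(x,e^p)},\qquad \nu(p):=-\frac{h'(p)}{h(p)},
\qquad\text{so that}\quad C=\int_{\mathbb R}h(p)\,dp .
\]
The point $(1,1)$ is interior to the Newton polygon of $P$, so $h$ decays exponentially
as $p\to\pm\infty$. The function $h$ is analytic. It is also log-concave, by Pr\'ekopa's
theorem \cite{pre} that marginals of log-concave functions are log-concave. Hence $\nu$
is an increasing homeomorphism from $\mathbb R$ onto an open interval containing $0$.

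We view the encoding of Section~\ref{S:slots} as a weighted walk. Its state
$\omega=(\epsilon,j,k)$ says that there are $k$ slots, that the next entry goes into
the $j$-th lowest one, and that this entry is reached by a step of direction
$\epsilon\in\{\up,\dn\}$. A transition chooses the value type of this entry and the
slot of the following one. It has weight $w_{XY}$, where $(X,Y)$ is the type of this
entry. Up to bounded positive factors, $Z_n$ is the weight of all walks with $n-1$
transitions from $(\up,1,1)$ to a state with $k=1$.

The next lemma uses an integral operator of the kind introduced for consecutive
patterns in \cite{ekp}.

\begin{lemma}\label{L:step}
There are positive functions $\varphi_p(\omega)$ such that
\[
\sum_{\omega\to\omega'}\mathrm{weight}(\omega\to\omega')\,e^{p(k'-k)}\varphi_p(\omega')
=\Bigl(\frac k{h(p)}+O(1)\Bigr)\varphi_p(\omega).
\]
For $p$ in a compact set, the error term, $\log\varphi_p$ and $\partial_p\log\varphi_p$
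are bounded uniformly in $\omega$.
\end{lemma}

\begin{proof}
Let $\alpha=e^p$, $\Gamma=\alpha/h(p)$ and $W_X=W_X(\alpha,\alpha)>0$. On $[0,1]$ solve
\[
-\Gamma u_\up'=g_\up:=W_\da u_\up+W_\pk u_\dn,\qquad
\Gamma u_\dn'=g_\dn:=W_\va u_\up+W_\dd u_\dn,
\]
with $u_\up(0)=1$ and $u_\dn(0)=0$. The ratio $x=u_\up/u_\dn$ starts at $+\infty$ and
satisfies $\Gamma x'=-P(x,\alpha)$. Since $\Gamma\int_0^\infty dx/P(x,\alpha)=1$, it
reaches $0$ exactly at the endpoint $1$. Thus $u_\up(1)=0$, and $g_\up,g_\dn$ are
positive on $[0,1]$.

Set $\varphi_p(\epsilon,j,k):=g_\epsilon(j/k)$, and fix the value type $Y$. The sum of
$\varphi_p(\omega')$ over the slots above the new entry is a Riemann sum equal to
$k\Gamma u_\up(j/k)+O(1)$. Over the slots below, it is $k\Gamma u_\dn(j/k)+O(1)$.
Multiply by $w_{XY}\alpha^{e(Y)-1}$ and sum over $Y$. The result is
$k\Gamma\alpha^{-1}g_\epsilon(j/k)+O(1)$.
\end{proof}

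Define a continuous function $J$ on $\nu(\mathbb R)$ by $J(\nu(p)):=-\log h(p)-p\nu(p)$.

\begin{lemma}\label{L:block}
For each compact set $\mathcal V\subset\nu(\mathbb R)$ there is a constant $c_0$ with
the following property. Let $\varepsilon>0$, and let $L$ be large enough. For every
$\nu\in\mathcal V$ and every state with $k\ge L^2$ slots, the walks of length $L$ from
that state whose increment $\Delta k$ satisfies $|\Delta k-\nu L|\le\varepsilon L$ have
total weight at least $(ke^{J(\nu)-c_0\varepsilon})^L$.
\end{lemma}

\begin{proof}
Along these walks the number of slots is $k(1+O(1/L))$. By Lemma~\ref{L:step}, the sum
of $\mathrm{weight}\cdot e^{p\Delta k}$ over all walks of length $L$ lies between two
constant multiples of $(k/h(p))^L$. The constants do not depend on $L$.

Choose $p$ with $\nu(p)=\nu$. Apply the same estimate at $p\pm\theta$, for a small
$\theta>0$. It shows that the walks with $|\Delta k-\nu L|>\varepsilon L$ contribute a
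fraction $O(\exp(L(-\theta\varepsilon+O(\theta^2))))$ of the sum at $p$. This is below
$1/2$ for suitable $\theta$ and large $L$. On the remaining walks,
$e^{p\Delta k}\le e^{(p\nu+|p|\varepsilon)L}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:growth}]
Fix $M>0$ and let $C_M:=\int_{-M}^Mh(p)\,dp$.

\emph{Upper bound.} Choose $M=p_0>p_1>\dots>p_n=-M$ so that $h$ has integral $C_M/n$
between consecutive points. Then $p_i-p_{i+1}=C_M/(nh(p_i))+O(n^{-2})$. Let $V_i$ be the
sum of $\mathrm{weight}\cdot e^{p_ik}\varphi_{p_i}(\omega)$ over the walks with $i$
transitions from $(\up,1,1)$, where $\omega=(\epsilon,j,k)$ is the final state. Since
$k\le n$, Lemma~\ref{L:step} gives
\[
\frac{V_{i+1}}{V_i}\le\bigl(1+O(n^{-1})\bigr)\max_{r\ge0}\,(r+O(1))\,e^{-rC_M/n}
=\frac n{eC_M}\bigl(1+O(n^{-1})\bigr).
\]
Hence $Z_n=O((n/eC_M)^n)$. Letting $M\to\infty$ gives $\limsup(Z_n/n!)^{1/n}\le1/C$.

\emph{The two ends of a walk.} Any number of slots can be reached from $(\up,1,1)$ with
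positive weight. Indeed, one of the following is possible: repeat the type
$(\da,\va)$; use $(\pk,\va)$ once and then repeat $(\dd,\va)$; or alternate
$(\pk,\va)$ with some $(\va,Y)$, $Y\ne\pk$.

Next, a state with $k\ge3$ slots can be completed with positive weight by exactly $m$
entries, for every $m\ge k$. Fill all slots but one with single entries, in such an
order that the last slot is reached by an ascent. In that slot use the pair
$(\pk,\va),(\va,\pk)$ as often as needed. Finish with $(\pk,\pk)$ or with
$(\pk,\dd),(\dd,\pk)$.

\emph{Lower bound.} Fix $\nu_-<0<\nu_+$ in $\nu(\mathbb R)$. Define a profile
$\bar k:[0,\Theta]\to[0,\infty)$ in three pieces. It first rises from $0$ to $h(M)$
with slope $\nu_+$. It then equals $h(p)$, where $p$ runs from $M$ to $-M$ with
$dp/d\tau=-1/h(p)$; this piece has duration $C_M$ and slope $\nu(p)$. Finally it falls
to $0$ with slope $\nu_-$. Let
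\[
I:=\int_0^\Theta\bigl(\log\bar k+J(\bar k')\bigr)\,d\tau .
\]
The middle piece contributes $\int_{-M}^Mph'(p)\,dp$ to $I$, and the other two
contribute $o(1)$ as $M\to\infty$. So $\Theta\to C$ and $I\to-C$.

Let $\mathcal V$ be a compact interval in $\nu(\mathbb R)$ whose interior contains all
slopes of $\bar k$. Take $\varepsilon<1$ small and $L$ as in Lemma~\ref{L:block}. First
reach a state with $L^2+L$ slots. Then make $n'=n-O(1)$ transitions in blocks of length
$L$, leaving at least $L^2+2L$ entries for the end. Put $N:=n'/\Theta$. After $i$ of
these transitions we aim at $L^2+L+N\bar k(i/N)$ slots.

In each block, apply Lemma~\ref{L:block} with the $\nu$ that leads from the present
number of slots exactly to the next target. By induction, the deviation from the target
after each block is at most $\varepsilon L$. So $\nu$ is within $\varepsilon$ of the
mean slope of $\bar k$ over the block, and each block starts with at least
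$\max(L^2,N\bar k)$ slots. After the last block, complete the walk as above.

Multiplying the bounds of Lemma~\ref{L:block} and letting $\varepsilon\to0$, we obtain
\[
\liminf_{n\to\infty}\frac1n\log\frac{Z_n}{n^n}\ge-\log\Theta+\frac I\Theta .
\]
The right side tends to $-\log C-1$ as $M\to\infty$. Stirling's formula finishes the
proof.
\end{proof}

\section{A refined generating function}\label{S:rec}

In this section we prove Theorem~\ref{T:rec}. We work in
$\mathbb Q(y,v,z)[\alpha][[a,b,c,d]]$; \emph{order} refers to the total degree in
$a,b,c,d$.

\subsection{Increasing blocks}
Write $c=a+(c-a)$ and $d=b+(d-b)$ in $\mathrm{wt}(\pi)$, and expand. Then $H$ becomes a
sum over permutations cut into increasing \emph{blocks}, with no condition between
consecutive blocks. The last entry of a block has weight $a$ or $b$, and every other
entry has weight $c-a$ or $d-b$, according as it is open or closed.

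We now form slots from the unread values in $\{0,1,\dots,n\}$. The slot containing $0$
is the \emph{bottom} slot. The slot containing $n$, while there is one, is the
\emph{top} slot. All others are \emph{ordinary} and are marked by $\alpha$. An entry is
open if and only if it leaves a slot immediately below itself. It counts for $\lmin$
if it lies in the bottom slot, for $\lmax$ if it lies in the top slot, and for $\rmax$
if no slot remains above it. Put
\[
\kappa:=(c-a)\alpha+d-b,\quad\mu:=a\alpha+b,\quad
\sigma:=\frac{\alpha+\kappa}{1-\kappa},\quad f^\sigma:=f(\sigma).
\]
Then
\begin{equation}\label{E:basic}
1+\sigma=\frac{1+\alpha}{1-\kappa},\quad\sigma-\alpha=(1+\sigma)\kappa,\quad
\kappa^\sigma=\frac{q\kappa}{1-\kappa},\quad(c-a)\mu-a\kappa=-\Delta .
\end{equation}
Together with the slot that it may leave below itself, an entry contributes $\mu$ if it
ends its block and $\kappa$ otherwise. The exception is the first entry of a block in
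the bottom slot, which contributes $ya$ or $y(c-a)$. A block does not touch the slots
above its last entry. Summing geometric series, and ignoring $v$ for the moment, we
find the contributions of the other slots:
\[
\begin{array}{l|c|c}
&\text{below the last entry}&\text{containing the last entry}\\ \hline
\text{ordinary slot}&\sigma&(1+\sigma)\mu\\
\text{bottom slot}&1+y(c-a)(1+\sigma)&y(a-\Delta)(1+\sigma)\\
\text{top slot, if it survives}&&z\mu/(1-z\kappa)
\end{array}
\]
Put
\[
\sQ:=\mu\bigl(1+y(c-a)(1+\sigma)\bigr),\qquad\sP:=\kappa+\mu-y\Delta(1+\alpha).
\]
Appending a block that ends in the bottom slot or in an ordinary slot acts on a series
$f$ by $\mathcal T_0f=y(a-\Delta)(1+\sigma)f+\sQ(f^\sigma-f)/\kappa$. By
\eqref{E:basic},
\begin{equation}\label{E:T0}
f-\mathcal T_0f=(\sP f-\sQ f^\sigma)/\kappa .
\end{equation}

Let $g$ count the non-empty sequences of blocks in which $n$ has not yet been read. Let
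$E$ count those whose last block ends in the top slot. The first block lies in a slot
that is both top and bottom, and it contributes
\[
yz\Bigl(a+\frac{(c-a)z\mu}{1-z\kappa}\Bigr)=\frac\gamma{1-z\kappa},\qquad
\gamma:=yz(a-z\Delta).
\]
So $g=E+\mathcal T_0g$ and $(1-z\kappa)E=\gamma+z\sQ g^\sigma$. With \eqref{E:T0}, this
gives
\begin{equation}\label{E:g}
E=\gamma+z\sP g,\qquad\sQ g^\sigma=(1-z\kappa)\sP g-\kappa\gamma .
\end{equation}

The sequences whose last block ends with $n$ are counted by $vE$. Let $\ell(\alpha^k)$
be the total weight of all ways to finish once $n$ has been read and $k$ ordinary slots
remain. It has order at least $k$. Extend $\ell$ linearly and continuously. Then
\begin{equation}\label{E:Hl}
H=v\,\ell(E),\qquad\ell(f)=f(0)+\ell(\mathcal Tf),
\end{equation}
where $\mathcal T$ appends one block. It differs from $\mathcal T_0$ by a factor $v$
for blocks that leave no slot above their last entry:
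\[
\mathcal T(\alpha f)=\mathcal T_0(\alpha f)+\frac{(v-1)\sQ f^\sigma}{1-\kappa},\qquad
\mathcal T1=y(a-\Delta)\frac{\alpha+v}{1-\kappa}.
\]
Define
\[
\psi_m:=\prod_{i=0}^{m-1}\frac{\alpha+v_i\kappa}{1-[i+1]\kappa},\qquad
\rho_m:=\frac{\ell(\psi_m)}{v_0v_1\cdots v_{m-1}} .
\]
By \eqref{E:basic}, $\psi_{m+1}=\psi_1\psi_m^\sigma$. Also $\ell(\psi_mf)$ has order at
least $m$ for every $f$. Since $\mathcal T1=y(a-\Delta)(\psi_1+v)$, equation
\eqref{E:Hl} with $f=1$ is \eqref{E:r0}. With $\alpha f$ in place of $f$, it gives
\begin{equation}\label{E:null}
\ell(\mathcal Df)=0\quad\text{for all }f,\qquad\text{where}\quad
\mathcal Df:=(\alpha\sP f-\psi_1\sQ f^\sigma)/\kappa .
\end{equation}

\subsection{A three-term relation}
Put $p:=a-c$, $\bar p:=d-b$, $\theta:=\kappa/(1+\alpha)$, and $Y:=1-\delta y$,
$V:=1-\delta v$, $Z:=1-\delta z$. Multiplication by $\delta/(1+\alpha)$ turns our
linear forms in $\alpha$ into linear forms in $\theta$:
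\begin{equation}\label{E:dict}
\begin{aligned}
\alpha&\mapsto\bar p-\theta,&\sP&\mapsto\Delta Y+(d-c)\theta,\\
\mu&\mapsto\Delta-(a-b)\theta,&(1-\kappa)\sQ/\mu&\mapsto q\theta+pY,\\
1-[i]\kappa&\mapsto q^i\theta+p,&\alpha+v_i\kappa&\mapsto\bar p-q^iV\theta,\\
1-z\kappa&\mapsto Z\theta+p,&1-py_i(1+\alpha)&\mapsto\theta+pYq^i .
\end{aligned}
\end{equation}
The substitution $\sigma$ sends $\theta$ to $q\theta$. We shall use the identities
\begin{equation}\label{E:four}
(a-b)p=a\delta-\Delta,\quad(d-c)\bar p=d\delta-\Delta,\quad
(a-b)\bar p=\Delta-b\delta,\quad(d-c)p=\Delta-c\delta .
\end{equation}

\begin{lemma}\label{L:three}
For $m\ge0$,
\begin{multline*}
q^m(1-\bar p-pv)\;\mathcal D\Bigl(\frac{\psi_m}{1-[m+1]\kappa}\Bigr)\\
=-v_m(d-\Delta s_m)\psi_m+B_m\psi_{m+1}-y_{m+1}(a-\Delta[m+2])\psi_{m+2}.
\end{multline*}
\end{lemma}

\begin{proof}
Multiply by $(q^{m+1}\theta+p)(q^{m+2}\theta+p)/\psi_m$, and note that
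$1-\bar p-pv=(q\bar p+pV)/\delta$. By \eqref{E:dict}, the left side becomes
$q^m(q\bar p+pV)/(\delta^2\theta)$ times
\[
(\bar p-\theta)\bigl(\Delta Y+(d-c)\theta\bigr)(q^{m+2}\theta+p)
-(q\theta+pY)\bigl(\Delta-(a-b)\theta\bigr)(\bar p-q^mV\theta).
\]
This cubic vanishes at $\theta=0$, so the left side is a quadratic polynomial in
$\theta$. The right side becomes
\begin{multline*}
-v_m(d-\Delta s_m)(q^{m+1}\theta+p)(q^{m+2}\theta+p)
+B_m(\bar p-q^mV\theta)(q^{m+2}\theta+p)\\
-y_{m+1}(a-\Delta[m+2])(\bar p-q^mV\theta)(\bar p-q^{m+1}V\theta).
\end{multline*}
At $\theta=\bar p/(q^mV)$ and at $\theta=-p/q^{m+2}$ only one term survives on each
side. The values agree because, by \eqref{E:four},
\[
\Delta YVq^m+(d-c)\bar p=\delta(d-\Delta s_m),\qquad
\Delta q^{m+2}+(a-b)p=\delta(a-\Delta[m+2]).
\]
With these two equations, equality of the coefficients of $\theta^2$ reduces to
\begin{multline*}
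\delta^2B_m=(a-b)\bar p+(d-c)p+q^{m+1}(d-c)\bar p+q^mYV(a-b)p\\
-q^{m+1}\Delta(Y+V)+q^{2m+1}(1+q)\Delta YV .
\end{multline*}
By \eqref{E:four}, the right side of this equation equals
\[
\delta^2(1-as_m-d[m+1])
+\Delta\bigl((1-Yq^{m+1})(1-Vq^{m+1})+(1-q^{m+1})(1-YVq^m)\bigr),
\]
which is $\delta^2B_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:rec}]
Apply $\ell$ to Lemma~\ref{L:three} and use \eqref{E:null}. This gives \eqref{E:rm}.
The system \eqref{E:r0}--\eqref{E:rm} determines all $\rho_m$ order by order. Dividing
\eqref{E:rm} by $\rho_{m+1}$ gives the continued fraction for $\rho_0$.

Next, $(1-[m+1]\kappa)\psi_{m+1}=(\alpha+v_m\kappa)\psi_m$. Together with \eqref{E:g},
this shows that
\[
\mathcal D(\psi_mg)=\sP g\,\bigl(-v_m\psi_m+(z-[m+1])\psi_{m+1}\bigr)+\gamma\psi_{m+1}.
\]
By \eqref{E:null}, the series $G_m:=\ell(\sP g\,\psi_m)/(v_0\cdots v_{m-1})$ therefore
satisfy
\[
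G_m=\gamma\rho_{m+1}+(z-[m+1])G_{m+1}.
\]
Since $G_m$ has order at least $m$, we may iterate this to compute $G_0$. By
\eqref{E:g} and \eqref{E:Hl}, $H=v(\gamma\rho_0+zG_0)$, and \eqref{E:H} follows. At
$z=1$ only the terms $m=0,1$ survive, and \eqref{E:r0} gives $H=\rho_0-1$.

Finally let $v=1$. Adding a value $n+1$ that is never read changes no weight and lets
the top slot survive to the end. Hence $H|_{v=1}=g(0)$. By \eqref{E:g},
$\mathcal Mg=\gamma$, where
\[
\mathcal Mf:=\bigl((1-z\kappa)\sP f-\sQ f^\sigma\bigr)/\kappa=f-\mathcal T_0f-z\sP f .
\]
This operator is injective, because $\mathcal T_0$ and $\sP$ raise the order. Put
\[
\chi_m:=\prod_{i=0}^{m-1}\frac{1+\alpha}{1-py_i(1+\alpha)},\qquad
g_m:=\frac{\chi_{m+1}}{1+\alpha}.
\]
By \eqref{E:dict}, $\sQ g_m^\sigma=q^{-m}\mu\chi_m$, and so
\[
q^m\mathcal Mg_m=\frac{\chi_m}{\delta\theta}\left(
\frac{q^m(Z\theta+p)(\Delta Y+(d-c)\theta)}{\theta+pYq^m}-\Delta+(a-b)\theta\right).
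\]
There is no pole at $\theta=0$. Partial fractions and \eqref{E:four} give
\[
q^m\mathcal Mg_m=(1-(d-c)z_m)\chi_m-s'_m(cq^m+\Delta[m])\chi_{m+1}.
\]
By telescoping,
\[
g=\gamma\sum_{m\ge0}
\frac{q^m\prod_{i=0}^{m-1}s'_i(cq^i+\Delta[i])}{\prod_{i=0}^m(1-(d-c)z_i)}\,g_m .
\]
Setting $\alpha=0$ proves the formula for $H|_{v=1}$.
\end{proof}

\section{Symmetric distributions}\label{S:sym}

Let
\[
\mathcal A:=\sum_{n\ge1}\sum_{\pi\in\Sym_n}
a^{\ides-\fish}\,b^{\iasc-\asc+\fish}\,c^{\fish}\,d^{\asc-\fish}\,
y^{\lmin}v^{\rmax}z^{\lmax},
\]
where all statistics are those of $\pi$. The degree in $a,b,c,d$ is $n-1$. So
$\mathcal A$ encodes the joint distribution of $\fish,\des,\iasc$ and the three record
statistics.

In $\mathrm{wt}(\pi)$, the exponents of $a$ and $b$ add up to $\des+1$, and those of
$b$ and $d$ add up to $\iasc$. The exponent of $c$ is $\fish$ if $\pi_n=1$, and
$\fish+1$ otherwise. Hence the monomial of $\pi$ in $\mathcal A$ is
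$\mathrm{wt}(\pi)/a$ in the first case and $\mathrm{wt}(\pi)\,d/(bc)$ in the second,
apart from the record variables. Deleting a final $1$ shows that the permutations with
$\pi_n=1$ contribute $H^\circ:=yva(z+H)$ to $H$. Therefore
\begin{equation}\label{E:AH}
\mathcal A=yv(z+H)+\frac{d\,(H-H^\circ)}{bc}=\frac{(d-yv\Delta)H-yvz\Delta}{bc}.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{C:sym}]
By Theorem~\ref{T:rec} and \eqref{E:AH}, $\mathcal A$ is symmetric in $y$ and $v$. This
is the first claim. At $v=1$,
\[
bc\,\mathcal A=yz\bigl((a-z\Delta)(d-y\Delta)S-\Delta\bigr),
\]
which is invariant under $(a,y)\leftrightarrow(d,z)$. This exchange fixes $\fish$,
swaps $\lmin$ with $\lmax$, and swaps $\ides$ with $\asc$. The last swap is the same as
swapping $\iasc$ with $\des$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:asc}]
By the bijection of \cite{fjlyz} quoted in the introduction, $G$ equals $t\mathcal A$
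at $(a,b,c,d)=(tu,tux,0,tx)$. Put
\[
\tilde\rho_m:=\rho_m+[m+1]\rho_{m+1},\qquad N_m:=a\rho_{m+1}-\Delta\tilde\rho_m,\qquad
\Pi_m:=\prod_{i=0}^{m-1}(z-[i]).
\]
Equations \eqref{E:r0} and \eqref{E:rm} can be written as
\[
\rho_0=1+yv(a\rho_0+N_0),\qquad
\rho_{m+1}-d\tilde\rho_m=s_mN_m+y_{m+1}v_{m+1}N_{m+1}.
\]
Multiplying the second equation by $a$ gives
\begin{equation}\label{E:N}
(1-as_m)N_m-ay_{m+1}v_{m+1}N_{m+1}=bc\,\tilde\rho_m .
\end{equation}
Thus $bc$ divides every $N_m$. At $c=0$ it follows that $\rho_0=1/(1-yva)$ and
$\rho_{m+1}=d\tilde\rho_m$. So
\[
\tilde\rho_m\big|_{c=0}=\frac{d^m}{(1-yva)\prod_{i=1}^{m+1}(1-d[i])}.
\]
Iterating \eqref{E:N} shows that $N_k/(bc)$ equals $\eta_k/(1-yva)$ at $c=0$.

Since $\Pi_{m+1}+[m]\Pi_m=z\Pi_m$, formula \eqref{E:H} reads
$H=yvz(a\rho_0+\sum_{k\ge0}\Pi_{k+1}N_k)$. Hence
\[
H-H^\circ=yvz\Bigl(yvaN_0+(1-yva)\sum_{k\ge0}\Pi_{k+1}N_k\Bigr),
\]
and $z+H=z/(1-yva)$ at $c=0$. Substituting both into \eqref{E:AH} proves the formula.
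\end{proof}

\section{Final remarks}\label{S:final}

Inversion of permutations transposes the matrix $(w_{XY})$ and preserves $Z(t)$.
Applying Theorem~\ref{T:ell} to both matrices thus gives a transformation between two
non-terminating ${}_{12}V_{11}$ series, as an identity of power series in $t$. It may be
compared with the non-terminating ${}_4\phi_3$ transformation around $q=1$ in \cite{js}.

Theorem~\ref{T:growth} gives only the exponential order of $Z_n/n!$, whereas Zagier's
theorem gives a full asymptotic expansion in the Fishburn case. The integral $C$ has
the same shape as the two-loop sunset integral, which Bloch and Vanhove \cite{blv}
expressed through elliptic dilogarithms.

\begin{openproblem}
Find the subexponential factor of $Z_nC^n/n!$, and decide whether the series
\eqref{E:main} has a modular property that explains it.
\end{openproblem}

Our proof of Corollary~\ref{C:sym} is not bijective. It also does not keep track of the
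two auxiliary statistics in the septuple equidistribution of \cite{js}.

\begin{openproblem}
Prove Corollary~\ref{C:sym} by bijections, and extend the two auxiliary statistics to
permutations with $\fish>0$.
\end{openproblem}

\end{document}
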